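\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conclusion}[theorem]{Conclusion}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{convention}[theorem]{Convention}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\tp}{\operatorname{tp}}
\newcommand{\stp}{\operatorname{stp}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\uf}{\operatorname{uf}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\bbB}{\mathbb B}
\newcommand{\bbL}{\mathbb L}
\newcommand{\bfN}{\mathbf N}
\newcommand{\bft}{\mathbf t}
\newcommand{\gC}{\mathfrak C}
\newcommand{\rest}{{\restriction}}
\newcommand{\ind}[1]{\mathrel{\downarrow_{#1}}}

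\begin{document}

\title{A short proof of Shelah's theorem on saturation and omission}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be complete, stable and not superstable, and let $\lambda\ge|T|$.
Given $T_1\supseteq T$ of size at most $\lambda$ and a type $p$, consider the
cardinalities of the models of $T_1$ which omit $p$ and are saturated as
models of $T$. Shelah proved that the spectra arising in this way are exactly
those of an infinitary logic $\bbL_{\lambda^+,\kappa}[\bbB_T]$, and so
determined their Hanf number. We give a short proof from the basic rules of
forking. The main point is that, in an independent tree of dividing formulas,
every branch is determined by two of its realizations.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

\subsection{Background and Results}

Newelski asked for the Hanf number of the property ``$T_1$ has a model which
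omits $p$ and whose reduct to the vocabulary of $T$ is saturated''. Baldwin and
Shelah showed that in general it is essentially the L\"owenheim number of
second order logic \cite{BS11}, and they gave a much smaller bound for
superstable $T$ \cite{BS14}. Shelah \cite[Theorem 2.1]{Sh20} settled the
strictly stable case, for each $T$ separately, by identifying all the possible
spectra. We reprove his theorem as Theorem \ref{main}. We also derive his
bounds on the Hanf number for all stable $T$ (Conclusion \ref{hanf}). All
references to \cite{Sh20} are to the arXiv version dated December 13, 2018.

The difficulty is to arrange that, once the reduct is saturated, every sequence
of length $<\kappa=\kappa_r(T)$ is coded by an element. Shelah's idea is to
view the sequence as a branch through a tree of formulas and to recover it from
a realization of that branch. For this he uses trees, of every regular height
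below $\kappa$, in which any two immediate successors of a node are
contradictory. Their existence is assumed in the proof of
\cite[2.5]{Sh20}, to which the proof of the hard direction \cite[2.9]{Sh20}
refers. Dividing directly gives only $k$-inconsistency, with $k$ depending on
the level. The closest other work is by Kaplan, Ramsey and Shelah
\cite[\S3]{KRS}, who code $\omega$-sequences for countable $T$ by the same
method. They obtain pairwise inconsistency from a theorem of Chernikov and
Ramsey \cite[\S3]{CR} on trees of height $\omega$, which is proved with
indiscernible trees.

The proof below is simpler in three respects.
\begin{itemize}
\item It does not need pairwise inconsistency. We copy an arbitrary dividing
chain independently along a tree. A realization of a branch may then satisfy
formulas off the branch, but fewer than $\kappa$ of them. A second realization
can avoid all of those, and the two together determine the branch.
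\item The forking computation behind this (Claim \ref{support}) also yields
what is needed about saturated models. So we do not have to quote the stability
spectrum theorem, the description of the cardinalities of saturated models, or
the theory of indiscernible sets.
\item The coding is enforced by four axiom schemes, which treat all limit
lengths alike. The representation theorems \cite[1.14, 1.16]{Sh20} are replaced
by a substitution followed by Chang's reduction to omitting a type \cite{Ch68}.
\end{itemize}
The new ingredient is the use of two realizations. The overall plan, the coding
functions, and the use of $\bbB_T$ together with homogeneity come from
\cite{Sh20}. Independent trees are a standard tool of \cite{Sh90}, and Claims
\ref{arith} and \ref{sat} are versions of known results from that book (see in
particular III.3.10). We prove them here, and use no result of \cite{Sh20}.

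\subsection{Preliminaries}

\begin{convention}
$T$ is a complete stable theory with infinite models, $\tau$ is its vocabulary,
$\gC$ is its monster model, and $\lambda\ge|T|$ is infinite. As usual,
$\kappa(T)$ is the least infinite cardinal such that every complete $1$-type is
a non-forking extension of its restriction to some set of size $<\kappa(T)$.
We let $\kappa=\kappa_r(T)$ be the least regular cardinal $\ge\kappa(T)$. So
$T$ is superstable iff $\kappa=\aleph_0$. The set of complete types over
$\emptyset$ in finitely many variables is $D(T)$.
\end{convention}

\begin{definition}\label{triples}
1) $\bfN_{\lambda,T}$ consists of the triples $\bft=(T,T_1,p)$, where
$T_1\supseteq T$ is a first order theory in a vocabulary of size $\le\lambda$
and $p(x)$ is a type in that vocabulary. Neither has to be complete.

\noindent
2) A \emph{model of} $\bft$ is a model of $T_1$ which omits $p$ and has
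saturated $\tau$-reduct. Let $\spec_\bft$ be the class of cardinals
$\mu\ge\kappa$ in which $\bft$ has a model.
\end{definition}

\begin{definition}\label{logic}
1) Let $\bbB_m$ be the Boolean algebra of $\tau$-formulas in
$x_0,\dots,x_{m-1}$ modulo $T$, with unit $1_m$. Let $\bbB=\bbB_T$ be their
direct sum: it is generated by the $\bbB_m$, the $1_m$ form a maximal
antichain, and $\bbB_m$ is the part below $1_m$. The set $\uf(\bbB)$ of
ultrafilters consists of the members of $D(T)$, naturally identified, and one
\emph{trivial} ultrafilter containing no $1_m$.

\noindent
2) Fix predicates $P,Q,R$ and constants $c_e$ $(e\in\bbB)$ outside $\tau$. A
structure interpreting them is \emph{$\bbB$-standard} if:
\begin{enumerate}
\item[(i)] the $c_e$ list $P$ without repetition, $R\subseteq P\times Q$, and
$q\mapsto\{e:R(c_e,q)\}$ is a one-to-one map from $Q$ into $\uf(\bbB)$;
\item[(ii)] this map is onto $\uf(\bbB)$.
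\end{enumerate}

\noindent
3) A sentence $\psi$ of $\bbL_{\lambda^+,\kappa}[\bbB]$ is a sentence of
$\bbL_{\lambda^+,\kappa}$ in a vocabulary of size $\le\lambda$ containing these
symbols. $\Mod^1_\psi$ is the class of its $\bbB$-standard models, and
$\Mod^2_\psi$ is the class of $N\in\Mod^1_\psi$ with $\|N\|=\|N\|^{<\kappa}$.
For $\iota=1,2$ let $\spec^\iota_\psi=\{\|N\|:N\in\Mod^\iota_\psi\}$.

\noindent
4) The Hanf number $H$ of a family of spectra is the least cardinal above all
members of its bounded spectra. For $\bfN_{\lambda,T}$ we use $\spec_\bft$, for
$\bbL_{\lambda^+,\kappa}[\bbB]$ we use $\spec^2_\psi$, and for the usual
infinitary logics we use ordinary spectra.
\end{definition}

Note that $|\bbB|\le\lambda$. Also $|\bbB|\le|\uf(\bbB)|=|D(T)|$, since $\bbB$
is generated by any subset which separates its ultrafilters.

\begin{remark}\label{small}
The restriction $\mu\ge\kappa$ in \ref{triples}(2) is tacit in \cite{Sh20} (see
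1.3(1) there). If $T$ has no saturated model of size $<\kappa$, it changes
nothing. If $T$ has one, of size $\mu$, then the theorem is false without the
restriction: some $\bft$ has a model of size $\mu$, while $\mu^{<\kappa}>\mu$.
This happens with $\mu=\aleph_0$ for $\omega$ refining equivalence relations
with infinite splitting. In any case at most one cardinal is discarded, because
$|\bbB|\le|D(T)|\le\mu$ implies $\kappa\le\mu^+$ by \ref{forking}(3).
\end{remark}

We write $A\ind{C}B$ for non-forking independence. The following is all that we
take from stability theory; see \cite[Ch.~III]{Sh90}.

\begin{fact}\label{forking}
1) Independence is invariant and symmetric and has finite character. Moreover
$A\ind{C}BD$ iff $A\ind{C}B$ and $A\ind{CB}D$ (transitivity).

\noindent
2) $\bar a\ind{C}B$ iff no formula in $\tp(\bar a/BC)$ divides over $C$.

\noindent
3) For finite $\bar a$ and any $B$ there is $C\subseteq B$ of size $<\kappa$
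with $\bar a\ind{C}B$. Also $\kappa\le|\bbB|^+\le\lambda^+$.

\noindent
4) Every strong type over $C$ has a realization independent from $B$ over $C$,
and all such realizations have the same type over $BC$. Here $\stp(\bar a/C)$
specifies the class of $\bar a$ in each $C$-definable equivalence relation with
finitely many classes.
\end{fact}

We also use two classical facts of general model theory. Recall that $M$ is
$\kappa$-homogeneous if every partial elementary map from $M$ to $M$ of size
$<\kappa$ can be extended to any further element.

\begin{fact}\label{general}
1) If $M$ is saturated, then any set of at most $\|M\|$ elements of $\gC$ can
be mapped elementarily into $M$.

\noindent
2) $M\models T$ is $\kappa$-saturated iff it is $\kappa$-homogeneous and
realizes all of $D(T)$.
\end{fact}

For ``if'' in (2), one shows by induction on cardinals $\nu<\kappa$ that $M$
realizes the type of every $\nu$-sequence. For infinite $\nu$, build a
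realization one coordinate at a time: the type of each proper initial segment
is realized by the induction hypothesis, and homogeneity matches this with the
part already built. One more use of homogeneity handles parameters.

\section{The framework: trees, saturation and codes}

We first construct the trees (\ref{tree}--\ref{formulas}) and use them to
describe the saturated models (\ref{arith}, \ref{sat}). We then prove the coding
theorem (\ref{coding}), and end with two syntactic reductions.

\begin{definition}\label{tree}
A \emph{tree} is a partial order $I$ in which the predecessors of each node $t$
are well ordered; their order type is $\lev(t)$. A \emph{subtree} is a downward
closed subset. Given a set $C$ and finite tuples $\bar a_t$ $(t\in I)$, put
$A_S=C\cup\bigcup_{s\in S}\bar a_s$ and $A_{<t}=A_{\{s:s<t\}}$. The family is
\emph{independent over} $C$ if $\bar a_t\ind{A_{<t}}A_S$ whenever $S$ is a
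subtree and $t\notin S$. When $I$ is an antichain, this is the usual notion of
an independent family.
\end{definition}

\begin{claim}\label{support}
1) Suppose the $\bar a_t$ are chosen along a well ordering extending the tree
order, each independent over $A_{<t}$ from all the earlier ones. Then the
family is independent.

\noindent
2) If the family is independent, $S$ is a subtree and $\bar b\ind{A_S}A_I$,
then $\bar b\ind{A_{<t}}\bar a_t$ for every $t\notin S$.

\noindent
3) If all levels are $<\kappa$, then for every finite $\bar b$ there is a
subtree $S$ of size $<\kappa$ with $\bar b\ind{A_S}A_I$.
\end{claim}

\begin{proof}
For (1) and (2), fix a subtree $S$ and $t\notin S$. We may enlarge $S$ so that
it contains the predecessors of $t$.

1) The tuple $\bar a_t$ is independent over $A_{<t}$ from the part of $A_S$
chosen before it. If $s\in S$ comes after $t$, then $\bar a_s$ is independent
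from $\bar a_t$ over the part of $A_S$ chosen before $\bar a_s$, since that part
contains $A_{<s}$. Add these $\bar a_s$ one at a time, using symmetry,
transitivity and finite character.

2) We have $\bar a_t\ind{A_{<t}}A_S$ and $\bar a_t\ind{A_S}\bar b$. Apply
transitivity.

3) Use \ref{forking}(3) and close downward; $\kappa$ is regular.
\end{proof}

\begin{claim}\label{formulas}
For every infinite regular $\theta<\kappa$ there are $\tau$-formulas
$\varphi_i(x,\bar y_i)$, $i<\theta$, with the following property. For any tree
$I$ with all levels $<\theta$ there are tuples $\bar a_t$ $(t\in I)$ in $\gC$
such that, letting
\[
W(b)=\{t\in I:\gC\models\varphi_{\lev(t)}(b,\bar a_t)\},
\]
\begin{enumerate}
\item[(a)] $|W(b)|<\kappa$ for every $b\in\gC$;
\item[(b)] every linearly ordered subtree $S$ equals $W(b)$ for some $b\in\gC$.
\end{enumerate}
\end{claim}

\begin{proof}
As $\theta$ is regular, $\theta<\kappa(T)$. So some complete $1$-type forks over
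every subset of its domain of size $<\theta$. Choose successively formulas
$\varphi_i(x,\bar a^*_i)$, $i<\theta$, in this type, each dividing over the
parameters of the earlier ones.

Let $C=\emptyset$. By \ref{forking}(4) we can choose the $\bar a_t$ as in
\ref{support}(1) so that $\langle\bar a_s:s\le t\rangle$ has the type of
$\langle\bar a^*_i:i\le\lev(t)\rangle$. The formula at $t$ then divides over
$A_{<t}$. So by \ref{support}(2), for every subtree $S$,
\[
b\ind{A_S}A_I\quad\Longrightarrow\quad W(b)\subseteq S .
\]
With \ref{support}(3) this gives (a). In (b), the formulas at the nodes of $S$
form a consistent type over $A_S$. Realize it by some $b$ with
$b\ind{A_S}A_I$.
\end{proof}

The next proof shows the use of two realizations in its simplest form.

\begin{claim}\label{arith}
If $M\models T$ is saturated and $\mu=\|M\|\ge\kappa$, then
$\mu^{<\kappa}=\mu$.
\end{claim}

\begin{proof}
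Otherwise let $\theta<\kappa$ be least with $\mu^\theta>\mu$. It is regular,
since $\mu^\theta\le(\mu^{<\theta})^{\cf\theta}=\mu^{\cf\theta}$. Apply
\ref{formulas} to $I={}^{<\theta}\mu$. As $|I|=\mu$, we may assume by
\ref{general}(1) that the $\bar a_t$ lie in $M$. Let $S$ be a branch of length
$\theta$. Choose $b\in M$ with $S\subseteq W(b)$, and then $b'\in M$ with
$W(b)\cap W(b')=S$. Each choice amounts to realizing a set of formulas which has
size $<\kappa$ by (a) and is consistent by (b). The pair $(b,b')$ determines
$S$, so $\mu^\theta\le\mu$, a contradiction.
\end{proof}

\begin{claim}\label{sat}
1) If $\nu>\aleph_0$, a $\nu$-saturated model $M$ realizes every strong $1$-type
over each subset of size $<\nu$.

\noindent
2) An uncountable model $M$ of $T$ of size $\mu\ge\kappa$ is saturated iff for
every $C\subseteq M$ of size $<\kappa$:
\begin{enumerate}
\item[(a)] every strong $1$-type over $C$ is realized in $M$;
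\item[(b)] for every $a\in M$ there is in $M$ a family
$\langle a_u:u\in M\rangle$ of realizations of $\stp(a/C)$ which is independent
over $C$ (repetitions are allowed).
\end{enumerate}

\noindent
3) Let $\mu=\mu^{<\kappa}$. If $\kappa>\aleph_0$ and $\mu\ge|D(T)|$, or if
$\mu\ge2^\lambda$, then $T$ has a saturated model of size $\mu$.
\end{claim}

\begin{proof}
1) Given $C$ and $b$, choose $b_n\in M$ realizing $\tp(b/C\cup\{b_m:m<n\})$ for
$n\le\omega$. If $E$ is a $C$-definable equivalence relation with finitely many
classes, then $b_mEb_n$ for some $m<n<\omega$. Hence $b_mEb$, and so
$b_mEb_\omega$. Thus $b_\omega$ realizes $\stp(b/C)$.

2) If $M$ is saturated, (1) gives (a). It also lets us choose the family in (b)
one element at a time, by \ref{forking}(4) and \ref{support}(1).

Assume (a) and (b). If $\mu=\kappa$ then (a) suffices, so let $\mu>\kappa$. Let
$A\subseteq M$ have size $<\mu$, and let $b\in\gC$. Take $C\subseteq A$ of size
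$<\kappa$ with $b\ind{C}A$. By (a) and (b), $M$ contains a family
$\langle a_u:u\in M\rangle$ of realizations of $\stp(b/C)$, independent over
$C$. By \ref{support}(2),(3) for an antichain, each finite tuple from $A$ is
independent over $C$ from $a_u$ for all but $<\kappa$ indices $u$. As
$|A|+\kappa<\mu$, some $u$ satisfies $a_u\ind{C}A$. By \ref{forking}(4), $a_u$
realizes $\tp(b/A)$.

3) Note that $\kappa\le\mu$ and that there are at most $\mu$ formulas modulo
$T$. Let $|C|<\kappa$. In the first case there are at most
$|D(T)|^{|C|+\aleph_0}\le\mu$ types over $C$. In the second there are at most
$2^\lambda\le\mu$ strong types over $C$. Build an elementary chain
$\langle M_i:i<\kappa\rangle$ of models of size $\mu$ as follows. For every
$C\subseteq M_i$ of size $<\kappa$, let $M_{i+1}$ realize all these types, and
let it contain an independent family of $\mu$ realizations of $\stp(a/C)$ for
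each $a\in M_i$. The union is saturated by (1) and (2).
\end{proof}

\begin{definition}
Let $\Lambda$ be the set of ordinals $\alpha<\kappa$ with $\alpha\le\lambda$; it
contains every cardinal $<\kappa$. Fix new unary function symbols $F_j$
$(j<\lambda)$. An element $z$ \emph{codes} $\langle u_j:j<\alpha\rangle$ if
$F_j(z)=u_j$ for all $j<\alpha$. A structure is \emph{full} if every sequence of
its elements with length in $\Lambda$ has a code.
\end{definition}

\begin{theorem}[The coding theorem]\label{coding}
There is a sentence $\sigma\in\bbL_{\lambda^+,\aleph_0}$, in a vocabulary of
size $\lambda$ containing $\tau$ and the $F_j$, such that:
\begin{enumerate}
\item[(A)] every saturated model of $T$ of size $\ge\kappa$ expands to a model
of $\sigma$;
\item[(B)] every model of $\sigma$ with $\kappa$-saturated $\tau$-reduct is
full.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Stage A: the sentence.} For each $\alpha$ with $\alpha+1\in\Lambda$ take
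the axiom
\begin{equation}
\forall z,u\ \exists w\ \Big(F_\alpha(w)=u\wedge
\bigwedge_{j<\alpha}F_j(w)=F_j(z)\Big).\tag{$\sigma_1$}
\end{equation}
Now let $\alpha\in\Lambda$ be a limit ordinal; the notation that follows depends
on $\alpha$. Let $\theta=\cf\alpha$, let $\langle\alpha_i:i<\theta\rangle$ be
strictly increasing and cofinal in $\alpha$, and for $j<\alpha$ let $i(j)$ be
least with $j<\alpha_{i(j)}$. Take the formulas $\varphi_i(x,\bar y_i)$ of
\ref{formulas}, and tuples $\bar H_i$ of new unary function symbols of the same
lengths as the $\bar y_i$. Write
\[
\Phi_i(x,z):=\varphi_i(x,\bar H_i(z)),\qquad
zE_iz':=\bigwedge_{j<\alpha_i}F_j(z)=F_j(z'),
\]
and let $Z_i(x,y)$ be the definable set $\{z:\Phi_i(x,z)\wedge\Phi_i(y,z)\}$.
Take the axioms
\begin{gather}
\forall z\ \exists x\ \bigwedge_{i<\theta}\forall z'\
\big(\Phi_i(x,z')\leftrightarrow zE_iz'\big),\tag{$\sigma_2$}\\
\forall x\ \exists v\ \bigvee_{\beta\in\Lambda}\ \bigwedge_{i<\theta}\forall z\
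\Big(\Phi_i(x,z)\to\bigvee_{j<\beta}\bar H_i(z)=\bar H_i(F_j(v))\Big),
\tag{$\sigma_3$}\\
\forall x,y\ \exists w\ \bigwedge_{j<\alpha}
\Big(Z_{i(j)}(x,y)\ne\emptyset\to
\exists z\in Z_{i(j)}(x,y)\ F_j(w)=F_j(z)\Big).\tag{$\sigma_4$}
\end{gather}
Let $\sigma$ be the conjunction of all these axioms.

\smallskip\noindent
\emph{Stage B: proof of (A).} Let $M$ be saturated of size $\mu\ge\kappa$. By
\ref{arith} we can interpret the $F_j$ so that $M$ is full. Then $(\sigma_1)$
and $(\sigma_4)$ hold, however the $\bar H_i$ are interpreted.

For limit $\alpha$, apply \ref{formulas} to the tree
$I=\bigcup_{i<\theta}{}^{\alpha_i}M$, ordered by extension. We get tuples
$\bar a_t$ and, for each $\eta\in{}^\alpha M$, an element $b_\eta$ with
$W(b_\eta)=\{\eta\rest\alpha_i:i<\theta\}$. These are at most $\mu$ elements in
all, so by \ref{general}(1) we may assume that they lie in $M$. Put
\[
\bar H_i(z)=\bar a_t,\quad\text{where }t=\langle F_j(z):j<\alpha_i\rangle .
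\]
Then $\Phi_i(x,z)$ says that this node $t$ belongs to $W(x)$. So $(\sigma_2)$ is
witnessed by $x=b_\eta$ with $\eta=\langle F_j(z):j<\alpha\rangle$. For
$(\sigma_3)$, choose a code for each of the $<\kappa$ nodes in $W(x)$, and let
$v$ code a list of these codes of length $\beta=|W(x)|$.

\smallskip\noindent
\emph{Stage C: proof of (B).} Let $N\models\sigma$ have $\kappa$-saturated
$\tau$-reduct. We show by induction on $\alpha\in\Lambda$ that every sequence
$\langle u_j:j<\alpha\rangle$ in $N$ has a code. The case $\alpha=0$ is trivial,
and $(\sigma_1)$ is the successor step.

Let $\alpha$ be a limit. For $i<\theta$ let $z_i$ code
$\langle u_j:j<\alpha_i\rangle$, so that $z_kE_iz_i$ whenever $i\le k$. Consider
the following sets of $\tau$-formulas with parameters in $N$:
\[
\Gamma^+=\{\Phi_i(x,z_i):i<\theta\},\qquad
\Gamma^-=\{\neg\Phi_i(x,z):i<\theta,\ z\in N,\ \neg(zE_iz_i)\}.
\]
Their union is finitely satisfiable: apply $(\sigma_2)$ to $z_k$, where $k$ is
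the largest index involved. Hence each of its subsets of size $<\kappa$ is
realized in $N$.

Let $b$ realize $\Gamma^+$. By $(\sigma_3)$, $b$ satisfies fewer than $\kappa$
distinct formulas of the form $\varphi_i(x,\bar H_i(z))$. So fewer than $\kappa$
members of $\Gamma^-$ fail at $b$. Let $b'$ realize these members together with
$\Gamma^+$. Now each member of $\Gamma^-$ holds at $b$ or at $b'$. Therefore,
for every $i<\theta$,
\[
z_i\in Z_i(b,b')\subseteq\{z:zE_iz_i\}.
\]
So $Z_{i(j)}(b,b')$ is nonempty and $F_j$ has the constant value $u_j$ on it.
The element $w$ which $(\sigma_4)$ gives for $(b,b')$ codes
$\langle u_j:j<\alpha\rangle$.
\end{proof}

\begin{observation}\label{star}
Every sentence $\psi\in\bbL_{\lambda^+,\kappa}$ is equivalent in full structures
to a sentence $\psi^*\in\bbL_{\lambda^+,\aleph_0}$.
\end{observation}

\begin{proof}
Index each quantifier block by a cardinal $\nu<\kappa$. Replace
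$\exists\langle x_j:j<\nu\rangle$ by $\exists z$, with $z$ new, and replace the
variables $x_j$ which it binds by $F_j(z)$. Each occurrence of a subformula lies
under finitely many blocks, so it is left with finitely many free variables.
\end{proof}

The last claim is Chang's reduction \cite{Ch68}, with a small addition which
keeps track of the cardinals below $\lambda$.

\begin{claim}\label{chang}
Let $\chi\in\bbL_{\lambda^+,\aleph_0}$ be a sentence in a vocabulary of size
$\le\lambda$ containing $\tau$. Let $K$ be the class of models of $\chi$ whose
$\tau$-reduct is a saturated model of $T$. Then there is
$\bft\in\bfN_{\lambda,T}$ whose models have exactly the cardinalities of the
members of $K$. In cardinalities $\ge\lambda$, the members of $K$ are exactly
the reducts of the models of $\bft$.
\end{claim}

\begin{proof}
Let $Y$ consist of $\lambda$ and the cardinalities $<\lambda$ of members of $K$.
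Add a unary predicate $U$, constants $d_\xi$ $(\xi<\lambda)$, and $0$-place
predicates $X_\mu$ $(\mu\in Y)$. (A $0$-place predicate can be simulated by a
unary one evaluated at $d_0$.) Put into $T_1$ the theory $T$, all $U(d_\xi)$,
and
\begin{gather*}
\neg(X_\mu\wedge X_\nu)\quad(\mu\ne\nu),\qquad
X_\mu\to d_\xi\ne d_\zeta\quad(\xi<\zeta<\mu),\\
X_\mu\to\forall x\,U(x)\quad(\mu<\lambda).
\end{gather*}
Let $p=\{U(x)\}\cup\{X_\mu\to x\ne d_\xi:\mu\in Y,\ \xi<\mu\}$. A model of these
axioms omits $p$ iff some (unique) $X_\mu$ holds and $U=\{d_\xi:\xi<\mu\}$. The
case $\mu<\lambda$ contributes exactly the cardinality $\mu$.

The remaining axioms are all made conditional on $X_\lambda$. Write $\chi$ using
$\neg$, $\exists$ and conjunctions indexed by $\lambda$. For each subformula
$\varphi(\bar x)$ add a predicate $S_\varphi(\bar x)$, with the usual defining
axiom when $\varphi$ is atomic, a negation or existential. For
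$\varphi=\bigwedge_{\xi<\lambda}\varphi_\xi$ add a function $f_\varphi$ with
values in $U$ and, for all $\xi$, the universal closures of
\[
S_\varphi(\bar x)\to S_{\varphi_\xi}(\bar x),\qquad
\big(f_\varphi(\bar x)=d_\xi\wedge S_{\varphi_\xi}(\bar x)\big)\to
S_\varphi(\bar x).
\]
Finally add $S_\chi$. If $X_\lambda$ holds and $p$ is omitted, the model has
size $\ge\lambda$, and by induction each $S_\varphi$ defines $\varphi$; so
$\chi$ holds. Conversely, a member of $K$ of size $\ge\lambda$ has such an
expansion: let $f_\varphi$ point to a false conjunct whenever there is one.
\end{proof}

\section{Equality of the spectra for each $T$}

\subsection{The Theorem and the Hanf Number}

\begin{theorem}[Shelah]\label{main}
Assume that $T$ is stable and not superstable, and let $\lambda\ge|T|$,
$\kappa=\kappa_r(T)$ and $\bbB=\bbB_T$.

\noindent
1) $\{\spec_\bft:\bft\in\bfN_{\lambda,T}\}=
\{\spec^2_\psi:\psi\in\bbL_{\lambda^+,\kappa}[\bbB]\}$.

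\noindent
2) For every $\psi\in\bbL_{\lambda^+,\kappa}[\bbB]$ there is
$\bft\in\bfN_{\lambda,T}$ with $\spec_\bft=\spec^2_\psi$.

\noindent
3) For every $\bft=(T,T_1,p)\in\bfN_{\lambda,T}$ there is
$\psi\in\bbL_{\lambda^+,\kappa}[\bbB]$, in a vocabulary extending that of $T_1$,
with $\spec^1_\psi=\spec_\bft=\spec^2_\psi$.
\end{theorem}

\begin{proof}
Part (3) follows from \ref{topsi} below and \ref{arith}. Part (2) follows from
\ref{tot} below and \ref{sat}(3), since every $\mu\in\spec^2_\psi$ satisfies
$\mu=\mu^{<\kappa}\ge|D(T)|$. Together they give (1).
\end{proof}

\begin{conclusion}[Shelah]\label{hanf}
1) If $T$ is stable and not superstable, then
$H(\bfN_{\lambda,T})=H(\bbL_{\lambda^+,\kappa}[\bbB_T])$.

\noindent
2) For every stable $T$,
\[
H(\bbL_{\lambda^+,\kappa})\le H(\bfN_{\lambda,T})<
H(\bbL_{(2^\lambda)^+,\kappa}),
\]
and the same holds with $\kappa(T)$ in place of $\kappa$.
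\end{conclusion}

Part (1) is immediate from \ref{main}, and part (2) is proved in
\S\ref{bounds}. The first inequality cannot be made strict. Indeed, if
$|D(T)|\le\lambda$ then being $\bbB$-standard is expressible in
$\bbL_{\lambda^+,\aleph_0}$, so for strictly stable $T$ part (1) gives equality.

Both directions of the theorem use one sentence
$\varrho\in\bbL_{\lambda^+,\aleph_0}$. It asserts $T$ and clause
\ref{logic}(2)(i). It also asserts that the ultrafilters represented in $Q$ are
exactly the trivial one and the $\tau$-types of the finite tuples of the
structure. This can be said in $\bbL_{\lambda^+,\aleph_0}$, since ``$q$
represents the trivial ultrafilter'' and ``$q$ represents $\tp(\bar x)$'' are
\[
\bigwedge_{m<\omega}\neg R(c_{1_m},q)\qquad\text{and}\qquad
\bigwedge_{\varphi(\bar x)}\big(\varphi(\bar x)\leftrightarrow
R(c_{[\varphi]},q)\big).
\]
From the meaning of $\varrho$ we get:
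\begin{enumerate}
\item[$(*)$] if $N\rest\tau\models T$, then any two of the following imply the
third: $N\models\varrho$; $N$ is $\bbB$-standard; $N\rest\tau$ realizes all of
$D(T)$.
\end{enumerate}

\subsection{From $\bft$ to $\psi$}

\begin{claim}\label{topsi}
Assume $\kappa>\aleph_0$. For every $\bft=(T,T_1,p)\in\bfN_{\lambda,T}$ there is
$\psi\in\bbL_{\lambda^+,\kappa}[\bbB]$ such that the models of $\bft$ of size
$\ge\kappa$ are exactly the reducts of the members of $\Mod^1_\psi$.
\end{claim}

\begin{proof}
We may assume that $P,Q,R$ and the $c_e$ are not in the vocabulary of $T_1$. Add
a binary function symbol $G$, and let $\psi$ say:
\begin{enumerate}
\item[(a)] $T_1$ holds and $p$ is omitted;
\item[(b)] $\varrho$ holds and the $\tau$-reduct is $\kappa$-homogeneous;
\item[(c)] for every cardinal $\nu<\kappa$, every $\bar y$ of length $\nu$ and
every $x$, there is $z$ such that the family of all $G(z,u)$, indexed by $u$, is
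independent over $\bar y$ and consists of realizations of $\stp(x/\bar y)$.
\end{enumerate}
We check that this can be written in $\bbL_{\lambda^+,\kappa}$. There are at
most $\lambda$ cardinals $\nu<\kappa$. Equality of types of $\nu$-sequences, and
equality of strong types over $\bar y$, are conjunctions of at most $\lambda$
first order formulas. Independence of the family means that
$G(z,u_0)\ind{\bar y}G(z,u_1)\dots G(z,u_n)$ for all $n$ and all distinct
$u_0,\dots,u_n$. So by \ref{forking}(2) it remains to express dividing. By
compactness, $\varphi(x,\bar a)$ divides over $C$ iff there is $k$ such that,
for all $n$ and all $\delta\in\tp(\bar a/C)$, there are
$\bar a_0,\dots,\bar a_n$ satisfying $\delta$ for which
$\langle\varphi(x,\bar a_l):l\le n\rangle$ is $k$-inconsistent. For fixed
$k,n,\delta$ the last condition is first order, as required.

Let $N\in\Mod^1_\psi$. By (b), $(*)$ and \ref{general}(2), $N\rest\tau$ is
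$\kappa$-saturated; in particular $\|N\|\ge\kappa$. By (c) and
\ref{sat}(1),(2) it is saturated. So by (a) the reduct of $N$ is a model of
$\bft$.

Conversely, let $M$ be a model of $\bft$ of size $\mu\ge\kappa$. It realizes all
of $D(T)$, so $\mu\ge|\uf(\bbB)|\ge|\bbB|$ and $M$ has a $\bbB$-standard
expansion. This satisfies (a), and it satisfies (b) by $(*)$ and saturation. By
\ref{arith} there are only $\mu$ pairs $(\bar y,x)$ as in (c). Assign distinct
elements $z$ to them, and let $G(z,-)$ be the family given by \ref{sat}(2)(b).
\end{proof}

\subsection{From $\psi$ to $\bft$}

Here $\kappa=\aleph_0$ is allowed.

\begin{claim}\label{tot}
For every $\psi\in\bbL_{\lambda^+,\kappa}[\bbB]$ there is
$\bft\in\bfN_{\lambda,T}$ such that
\[
\spec_\bft=\{\mu\in\spec^2_\psi:T\text{ has a saturated model of size }\mu\}.
\]
\end{claim}

\begin{proof}
Rename symbols so that the vocabulary of $\psi$ is disjoint from that of
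$\sigma$, and hence from $\tau$. Apply \ref{chang} to
\[
\chi=\psi^*\wedge\sigma\wedge\varrho ,
\]
obtaining $K$ and $\bft$.

Let $N\in K$ have size $\mu\ge\kappa$. By \ref{coding}(B) it is full, so it
satisfies $\psi$ by \ref{star}. It is $\bbB$-standard by $(*)$, and
$\mu=\mu^{<\kappa}$ by \ref{arith}. Thus $\mu\in\spec^2_\psi$, and $N\rest\tau$
is a saturated model of size $\mu$.

Conversely, let $N\in\Mod^2_\psi$ have size $\mu$, and suppose that $T$ has a
saturated model of size $\mu$. Put such a model on the universe of $N$. Since
$\mu=\mu^{<\kappa}\ge\kappa$, we can expand further to a model of $\sigma$ by
\ref{coding}(A). The result is full by \ref{coding}(B), so it satisfies
$\psi^*$. It satisfies $\varrho$ by $(*)$. Hence it belongs to $K$, and
$\mu\in\spec_\bft$.
\end{proof}

\begin{remark}
For $\kappa>\aleph_0$ this identifies the classes as well as the spectra. By the
last sentence of \ref{chang}, in cardinalities $\ge\lambda+\kappa$ the members
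of $\Mod^2_\psi$ are, after the renaming, exactly the reducts of the models of
$\bft$.
\end{remark}

\subsection{The Bounds}\label{bounds}

The proof of Theorem \ref{main} is now complete. What remains uses the usual
constructions for Hanf numbers, as in \cite[1.7]{Sh20}.

\begin{proof}[Proof of \ref{hanf}(2)]
\emph{The lower bound.} Let $\varphi\in\bbL_{\lambda^+,\kappa}$ have bounded
spectrum and a model of size $\nu$. Using new symbols, let $\psi$ say that $V$
is a substructure satisfying $\varphi$, and that distinct elements are
$E$-related to distinct subsets of $V\cup\{d_\xi:\xi<\lambda\}$. Then
$\spec^2_\psi$ is bounded and contains $2^{\nu+\lambda}$. By \ref{tot} and
\ref{sat}(3), the same is true of some $\spec_\bft$. Hence
$\nu<H(\bfN_{\lambda,T})$. Taking any such $\varphi$ also shows that some bounded
$\spec_\bft$ reaches $2^\lambda$, so cardinals $\le\lambda$ do not affect this
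Hanf number.

\smallskip\noindent
\emph{The upper bound.} For each $\bft$ there is a sentence
$\varphi_\bft\in\bbL_{(2^\lambda)^+,\kappa}$ whose spectrum agrees with
$\spec_\bft$ above $\lambda$. If $\kappa>\aleph_0$, add clause
\ref{logic}(2)(ii) to the sentence of \ref{topsi}. If $\kappa=\aleph_0$, keep
clauses (a) and (c) of that sentence and replace (b) by the following, with new
function symbols. For each finite $\bar y$, the elements $g_\xi(\bar y)$,
$\xi<\lambda$, meet all classes of all $\bar y$-definable equivalence relations
with finitely many classes, and every finitely satisfiable set of
$\tau$-formulas in $x$ over $\bar y$ and these elements is realized. This
implies \ref{sat}(2)(a), and it can be arranged in any saturated model of size
$>\lambda$. So the proof of \ref{topsi} applies.

Up to renaming there are at most $2^\lambda$ triples. Let $\varphi$ be the
disjunction of the $\varphi_\bft$ with bounded spectrum, and let $h$ be the
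supremum of its spectrum. Then $H(\bfN_{\lambda,T})\le h^+$.

For a sentence $\vartheta$, let $\vartheta'$ say that the universe is linearly
ordered and that, for each $v$, some set containing the predecessors of $v$
carries a model of $\vartheta$. (Give every symbol $v$ as an extra argument.) If
the models of $\vartheta$ have size at most $\nu$, with $\nu$ infinite, then
those of $\vartheta'$ have size at most $\nu^+$. Now $\varphi'$ has a model of
order type $h$, and hence $\varphi''$ has one of order type $h^+$. The spectrum
of $\varphi''$ is bounded, so $h^+<H(\bbL_{(2^\lambda)^+,\kappa})$.

\smallskip\noindent
\emph{Singular $\kappa(T)$.} Here $\kappa=\kappa(T)^+$, and only the upper bound
needs an argument. The power set construction of the first paragraph turns
$\varphi''$ into a sentence with bounded spectrum and a model of size
$2^{h^+}$, and this model can be made full. Add the statement that all sequences
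of length $<\kappa(T)$ have codes. Then replace each block of $\kappa(T)$
quantifiers by a block of $\cf\kappa(T)$ quantifiers over codes. The result is a
sentence of $\bbL_{(2^\lambda)^+,\kappa(T)}$ with bounded spectrum and a model
of size $>h^+$.
\end{proof}

\end{document}
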